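\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diff}[1]{\mathrm{Diff}(\C^{#1},0)}
\newcommand{\diffh}[1]{\widehat{\mathrm{Diff}}(\C^{#1},0)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Uniform intersection for generic groups]
{Uniform intersection for generic groups of local biholomorphisms}
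\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class. Primary: 32H50, 37C85; Secondary: 20G20, 14C17, 03E15}
\maketitle

\section*{Abstract}
A group of local (or formal) biholomorphisms has the uniform intersection property when, for any two germs $V$ and $W$, the finite values of the multiplicity $(\phi(V),W)$ are bounded over the group. In dimension $2$, Rib\'on proved that this amounts to finite determination. We show that in every even dimension almost every finitely generated group has the property. It suffices that the entries of the linear parts of the generators be algebraically independent, and the higher order terms are arbitrary. Under the same hypothesis the bound holds for submanifolds in every dimension other than $3$, and for the generated semigroup in every dimension. The proof rests on a theorem of Mordell--Lang type for generic free groups of matrices. We also show that from dimension $3$ on the uniform intersection property is not Borel, so that no criterion of the same nature as finite determination can characterize it.

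\section{Introduction}
Let $G$ be a subgroup of the group $\diff{n}$ of germs of biholomorphisms of $(\C^n,0)$, or of its formal completion $\diffh{n}$. Any two analytic or formal germs $V$ and $W$ determine a function $\phi\mapsto(\phi(V),W)$ on $G$, the intersection multiplicity at the origin. When all these functions have finite image, $G$ is said to have the uniform intersection property (UI). The problem of deciding which groups have it originates in the theorem of Shub and Sullivan on the fixed point indices of iterates \cite{SS} and in the following result of Arnold.

\begin{teo}[\cite{Arnold}]
\label{teo:arnold}
Let $\phi\in\diff{n}$ and let $V$, $W$ be germs of submanifolds of complementary dimensions. If the multiplicities $(\phi^k(V),W)$, $k\geq 0$, are all finite, then they are bounded.
\end{teo}

We prove that the cyclic group in this theorem can be replaced with almost any finitely generated group, in every dimension other than $3$.

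\strut

The known results can be summarized, for $n\geq2$, by the inclusions
\begin{equation}
\label{equ:inc}
\text{cyclic}\subset\text{finitely generated abelian}\subset\mathrm{F}_{\dim}\subset\mathrm{UI}\subset\mathrm{FD}.
\end{equation}
The abelian case is due to Seigal and Yakovenko \cite{SY}. Binyamini treated subgroups of Lie groups with finitely many components \cite{Bin}. Rib\'on described them intrinsically as the class $\mathrm{F}_{\dim}$ of groups with finite dimensional Zariski closure, and showed that it contains the virtually polycyclic groups \cite{Rfin}. The class FD consists of the finitely determined groups, whose elements are distinguished by their jets of some fixed order. Invertibility is essential in all of this, since the multiplicities can grow arbitrarily fast under iteration of a non-invertible germ \cite{Gignac}.

For $n=2$ the problem was solved by Rib\'on, who proved that $\mathrm{UI}=\mathrm{FD}$ \cite{Rib}. He also showed that this equality fails for $n\geq3$. In those dimensions the general sufficient condition available in the literature is finite dimensionality, and a typical pair of germs does not satisfy it (Remark \ref{rem:infinite}).

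We say that matrices $A_1,\dots,A_r\in\GL(n,\C)$ are {\it generic} if their $rn^2$ entries are algebraically independent over $\Q$. The tuples that are not generic form a countable union of hypersurfaces, hence a meager set of measure zero. A cone in $\C^n$ is {\it simple} if its irreducible components of dimension greater than $n/2$ are linear subspaces, and a germ is simple if its tangent cone is. Thus submanifolds are simple, and so are all germs of dimension at most $n/2$.

\begin{main}
Let $\phi_1,\dots,\phi_r\in\diffh{n}$ have generic linear parts, and let $G$ be the group that they generate.
\begin{enumerate}
\item If $n$ is even, then $G$ satisfies (UI).
\item If $n\geq5$ is odd, then $(\phi(V),W)$ takes finitely many values on $G$ for all simple germs $V$ and $W$.
\item For every $n$, the semigroup generated by $\phi_1,\dots,\phi_r$ satisfies (UI).
\end{enumerate}
\end{main}

Nothing is assumed about the nonlinear terms. Moreover $V$ and $W$ are chosen after the group, so they may be adapted to it in any way. Almost every tuple of real matrices is generic, and so the theorem also applies to germs of real $C^\infty$ diffeomorphisms through their Taylor series. We do not know whether (1) holds in odd dimensions $n\geq 3$, or whether (2) holds for $n=3$.

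\strut

The Main Theorem follows from a statement about linear groups. By a {\it double coset} we always mean a set $\langle\alpha\rangle\gamma\langle\beta\rangle$, where the cyclic groups $\langle\alpha\rangle$ and $\langle\beta\rangle$ may be trivial.

\begin{teo}
\label{teo:ML}
Let $\rho:F_r\to\GL(n,\C)$ send the generators of the free group $F_r$ to generic matrices. Let $X,Y\subset\C^n$ be algebraic cones with $\dim X+\dim Y\leq n$, and put
\[ S=\{w\in F_r:\rho(w)X\cap Y\neq\{0\}\}. \]
If $n$ is even, or if $n\geq5$ and $X$, $Y$ are simple, then $S$ is contained in a finite union of double cosets. For every $n$, the positive words of $S$ are contained in a finite union of double cosets.
\end{teo}

This is a statement of dynamical Mordell--Lang type \cite{BGT} for a free group. The closest results that we know are the Zariski density of all non-abelian subgroups of a generic free subgroup of a semisimple group, due to Breuillard, Green, Guralnick and Tao \cite{BGGT}, and the results of Fakhruddin on a generic endomorphism of projective space \cite{Fak}. As in those works, genericity is exploited through degenerations.

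\strut

One may still ask for a condition that characterizes (UI) among all groups, as finite determination does in dimension $2$. Our last result shows that no Borel condition on the Taylor coefficients of the generators does so. Finite determination is a Borel condition.

\begin{teo}
\label{teo:borel}
Let $n\geq3$. There are commuting polynomial automorphisms $\phi_s\in\diff{n}$, indexed by the finite sequences $s$ of positive integers and generating a finitely determined group, with the following property. For every tree $T$, the group $G_T=\langle\phi_s:s\in T\rangle$ satisfies (UI) if and only if $T$ has no infinite branch. In particular, the set of sequences in $\diff{n}$ that generate a group with (UI) is not Borel.
\end{teo}

We now describe the proof of the Main Theorem. A large multiplicity forces the tangent cones to meet, and the multiplicities are bounded on each double coset by the Noetherian argument of \cite{SY}. So the real content is Theorem \ref{teo:ML}.

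After a field embedding we may assume that $\rho$ is a Schottky representation, in the spirit of Tits \cite{Tits} and Benoist \cite{Ben}. Every infinite word $\xi$ then has a limit flag $\xi^{(1)}\subset\dots\subset\xi^{(n-1)}$, and long words of $S$ force $X$ or $Y$ to meet a limit flag improperly. The main step is to exclude this when $\xi$ is not eventually periodic. An improper intersection makes some $\xi^{(i)}$ algebraic over $\rho$, $\xi^{(i-1)}$ and $\xi^{(i+1)}$. We expand the flag in powers of the ratios between consecutive eigenvalues, much as in Mumford's formal Schottky groups \cite{Mum}. In a suitable degeneration the two neighbors of $\xi^{(i)}$ become rational. The position of $\xi^{(i)}$ between them becomes, to first order, the generating series of the occurrences of one letter in $\xi$. This series is transcendental by a theorem of Szeg\H{o}.

Inverting a matrix reverses the order of its eigenvalues, so the positions $i$ and $n-i$ must degenerate together. For odd $n$ the two middle positions are adjacent. This is the origin of the parity condition.

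\section{Notations}
\subsection{Formal germs and cones}
We write $\hat{\mathcal O}_n=\C[[z_1,\dots,z_n]]$ and ${\mathfrak m}$ for its maximal ideal. The linear part of $\phi\in\diffh{n}$ is $j^1\phi$.

\begin{defi}
A {\it germ} $V$ is given by an ideal $I_V\subset{\mathfrak m}$, not necessarily radical. The germ $\phi(V)$ has ideal $\{f\circ\phi^{-1}:f\in I_V\}$. Following \cite{Rib}, we put
\[ (V,W)=\dim_\C\hat{\mathcal O}_n/(I_V+I_W). \]
A subset $\Sigma$ of $\diffh{n}$ {\it satisfies (UI)} if the set $\{(\phi(V),W):\phi\in\Sigma\}$ is finite for all germs $V$ and $W$.
\end{defi}

\begin{defi}
A {\it cone} is a Zariski closed subset of $\C^n$ that contains $0$ and is invariant by homotheties. The {\it tangent cone} of $V$ is the zero set of the ideal $\mathrm{in}(I_V)$ generated by the lowest degree forms of the elements of $I_V$. Its dimension is $\dim V$.
\end{defi}

If $K$ is a subfield of $\C$, then $\overline K$ is its algebraic closure in $\C$.

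\subsection{Words and flags}
The {\it letters} of $F_r$ are its generators $\gamma_1,\dots,\gamma_r$, called positive, and their inverses, called negative. Finite and infinite words are always reduced. We write $|w|$ for the length of $w$ and $\bar w$ for $w^{-1}$. A sequence of words {\it converges} to an infinite word $\xi$ if each prefix of $\xi$ is a prefix of all but finitely many terms. The group $F_r$ acts on the infinite words by concatenation and cancellation.

A matrix $A$ whose leading principal minors are nonzero has a unique {\it Gauss decomposition} $A=\ell(A)\,\delta(A)\,U$, with $\ell(A)$ lower unipotent, $\delta(A)$ diagonal and $U$ upper unipotent. We denote by $P$ the permutation matrix that reverses the standard basis ${\bf v}_1,\dots,{\bf v}_n$.

\begin{defi}
Three complete flags $F_1,F_2,F_3$ of $\C^n$ are {\it in general position} if there is a basis such that, for every $i$, the space $F_1^{(i)}$ is spanned by its first $i$ vectors, $F_2^{(i)}$ is spanned by its last $i$ vectors, and $F_3^{(i)}$ meets trivially every coordinate subspace of dimension $n-i$.
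\end{defi}

Such triples form a nonempty Zariski open set, invariant by $\GL(n,\C)$.

\section{Trees and uniform intersection}
This section contains the proof of Theorem \ref{teo:borel} and is independent of the following ones. A {\it tree} is a set of finite sequences of positive integers that is closed under taking prefixes. An {\it infinite branch} is an infinite sequence all of whose prefixes are in the tree.

We use coordinates $(x,y,z,z_4,\dots,z_n)$. Given $f(x,y)$ vanishing at the origin, let $\tau_f$ be the map that replaces $z$ with $z+f(x,y)$ and fixes the other coordinates. Choose numbers $\theta_s\in\C$ that are algebraically independent over $\Q$. For $s=(s_1,\dots,s_l)$ put $c_{s,i}=1/s_i$ if $i\leq l$ and $c_{s,i}=0$ if $i>l$. We define
\[ f_s=\theta_s\Big(y-\sum_{i\geq1}c_{s,i}x^i\Big),\qquad\phi_s=\tau_{f_s}. \]
A nontrivial integer combination $f=\sum n_sf_s$ can be written as
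\[ f=\Big(\sum n_s\theta_s\Big)\big(y-Q_f(x)\big),\qquad
Q_f(x)=\sum_{i\geq1}\frac{\sum n_sc_{s,i}\theta_s}{\sum n_s\theta_s}\,x^i . \]
Since $\sum n_s\theta_s\neq0$, the elements of the group generated by the $\phi_s$ are determined by their linear parts.

\begin{lem}
\label{lem:cauchy}
Let $\tau_{h_j}\in G_T\setminus\{\Id\}$ for $j\geq1$. If the polynomials $Q_{h_j}$ are pairwise distinct and converge in the $x$-adic topology, then $T$ has an infinite branch.
\end{lem}
\begin{proof}
Consider the coefficient of $x^i$ in a polynomial $Q_f$. If $c_{s,i}$ is not constant on the support $\{s:n_s\neq0\}$, this coefficient is a quotient of two non-proportional linear forms in the $\theta_s$. It then determines $(n_s)$ up to a factor, and hence determines $Q_f$.

Let $\sum\psi_ix^i$ be the limit. For each $i$, infinitely many distinct $Q_{h_j}$ have $\psi_i$ as their $i$th coefficient. Hence, for $j$ large, $c_{s,i}=\psi_i$ for every $s$ in the support of $h_j$. If some $\psi_i$ were zero, this support would eventually consist of one fixed sequence, and the $Q_{h_j}$ would not be distinct. So $(1/\psi_i)_{i\geq1}$ is an infinite branch of $T$.
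\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:borel}]
Suppose that $(s_i)_{i\geq1}$ is an infinite branch of $T$. Let $V$ be the analytic curve $y=\sum x^i/s_i$ in the $(x,y)$-plane and let $W=\{z=0\}$. Then $(\phi_{(s_1,\dots,s_l)}(V),W)=l+1$, so $G_T$ does not satisfy (UI).

Conversely, suppose that the multiplicities $(\tau_{g_j}(V),W)$ are finite and tend to infinity, with $\tau_{g_j}\in G_T$. Introduce a new variable $z'$. Let $R$ be the quotient of $\hat{\mathcal O}_n[[z']]$ by the ideal generated by $I_V$ and by the copy of $I_W$ in which $z$ is replaced with $z'$. Then
\[ (\tau_{g_j}(V),W)=\dim_\C R/(z'-z-g_j), \]
so $R$ has Krull dimension $1$. Take a finite filtration of $R$ with quotients $R/{\mathfrak p}$, where ${\mathfrak p}$ is prime. The colength of $z'-z-g_j$ in $R$ is at most the sum of its colengths in these quotients, and each of them is finite. So the colengths are unbounded in some $R/{\mathfrak p}$. This ring has dimension $1$, its normalization is $\C[[t]]$, and the colength of an element is its order in $t$.

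After passing to a subsequence, the orders $\ord_t(z'-z-g_j)$ are finite and strictly increasing. The same then holds for the orders of $h_j=g_{j+1}-g_j$, which are those of $y-Q_{h_j}(x)$. Hence the $Q_{h_j}$ are pairwise distinct, $x\neq0$ in $R/{\mathfrak p}$, and $(Q_{h_j})$ is an $x$-adic Cauchy sequence. Lemma \ref{lem:cauchy} provides an infinite branch.

Finally, send a tree $T$ to the family whose member of index $s$ is $\phi_s$ if $s\in T$ and $\Id$ otherwise. This map is continuous for the product of the topologies of coefficientwise convergence. The set of trees without infinite branches is not Borel \cite[Theorem 27.1]{Kechris}, and the last assertion follows.
\end{proof}

\section{Reduction to the linear part}
The two lemmas of this section reduce the Main Theorem to Theorem \ref{teo:ML}.

\begin{lem}
\label{lem:cones}
Let $V$, $W$ be germs with tangent cones $X$, $Y$. If $\dim X+\dim Y>n$, then $(\phi(V),W)=\infty$ for every $\phi\in\diffh{n}$. In any case there is a constant $C$ such that $(\phi(V),W)\leq C$ whenever $j^1\phi(X)\cap Y=\{0\}$.
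\end{lem}
\begin{proof}
The first assertion is the dimension inequality for intersections in a regular local ring \cite[Chapter V]{Serre}. Suppose that $\mathrm{in}(I_V)$ and $\mathrm{in}(I_W)$ are generated in degrees at most $c$. The same is then true of ${\mathfrak a}=\mathrm{in}(I_{\phi(V)})+\mathrm{in}(I_W)$. If $j^1\phi(X)\cap Y=\{0\}$, then $n$ general forms of degree $c$ in ${\mathfrak a}$ have no common zero other than $0$, so ${\mathfrak a}$ has colength at most $c^n$. Now ${\mathfrak a}\subset\mathrm{in}(I_{\phi(V)}+I_W)$, and an ideal has the same colength as its initial ideal. Thus $(\phi(V),W)\leq c^n$.
\end{proof}

The next proof is the argument of Seigal and Yakovenko \cite{SY}. It does not require the maps to commute.

\begin{lem}
\label{lem:coset}
Every double coset $\langle\alpha\rangle\gamma\langle\beta\rangle$ in $\diffh{n}$ satisfies (UI).
\end{lem}
\begin{proof}
Let $\lambda_i$ and $\mu_i$ be the eigenvalues of $j^1\alpha$ and $j^1\beta$. The functions $k$, $l$, $\lambda_i^{\pm k}$, $\mu_i^{\pm l}$ of $(k,l)\in\Z^2$ generate a Noetherian $\C$-algebra ${\mathcal N}$. Put $\phi=\alpha^k\gamma\beta^l$. The eigenvalues of $\alpha$ and $\beta$ on $\hat{\mathcal O}_n/{\mathfrak m}^c$ are monomials in the $\lambda_i$ and in the $\mu_i$. Hence the matrix of $f\mapsto f\circ\phi^{-1}$ on this space has its entries in ${\mathcal N}$, for every $c$.

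By Nakayama's lemma, $(\phi(V),W)\geq c$ if and only if $I_{\phi(V)}+I_W+{\mathfrak m}^c$ has colength at least $c$. This is a rank condition, so it defines the zero set $Z_c\subset\Z^2$ of an ideal of ${\mathcal N}$. The decreasing sequence $(Z_c)$ is therefore stationary, which means that the finite values of $(\phi(V),W)$ are bounded.
\end{proof}

\section{Limit flags}
\label{sec:flags}
We construct a family of Schottky representations, in coordinates that allow us to compute their limit flags. From now on $n\geq2$.

The parameter is $p=(g,q)$, where $g=(g_e)$ consists of a matrix $g_e\in\GL(n,\C)$ for each of the $2r$ letters $e$, and $q=(q_1,\dots,q_{n-1})\in\C^{n-1}$. Put $q_{e,i}=q_i$ if $e$ is positive and $q_{e,i}=q_{n-i}$ if $e$ is negative. We define
\[ D_e=\diag(1,\ q_{e,1},\ q_{e,1}q_{e,2},\ \dots,\ q_{e,1}\cdots q_{e,n-1}), \]
\[ M_e=g_eD_ePg_{\bar e}^{-1},\qquad J_{ee'}=Pg_{\bar e}^{-1}g_{e'}\quad(e'\neq\bar e). \]
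For a word $w=e_1\cdots e_l$ let
\[ M_w=M_{e_1}\cdots M_{e_l}=g_{e_1}D_{e_1}J_{e_1e_2}D_{e_2}\cdots J_{e_{l-1}e_l}D_{e_l}Pg_{\bar e_l}^{-1}. \]
We have $M_eM_{\bar e}=q_1\cdots q_{n-1}\Id$. So $w\mapsto M_w$ is a projective representation of $F_r$ when all the $q_i$ are nonzero.

Consider the following maps on lower unipotent matrices:
\begin{equation}
\label{equ:phi}
\Phi_{ee'}(L)=D_e\,\ell(J_{ee'}L)\,D_e^{-1}.
\end{equation}
Conjugation by $D_e$ multiplies the entry in position $(i,j)$, $i>j$, by $q_{e,j}\cdots q_{e,i-1}$. Thus (\ref{equ:phi}) makes sense even when some $q_i$ vanish.

Fix $g^*$ such that every $J_{ee'}$ has a Gauss decomposition. Choose a closed ball ${\mathcal B}$ of lower unipotent matrices centered at $\Id$, and a neighborhood of $g^*$, so small that the leading principal minors of $J_{ee'}L$ stay away from zero for $L\in{\mathcal B}$. By taking $q$ small we obtain a connected open neighborhood ${\mathcal U}$ of $(g^*,0)$ on which the following hold:
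\begin{itemize}
\item each $\Phi_{ee'}$ maps ${\mathcal B}$ into itself and is $\frac12$-Lipschitz;
\item in $D_e$, and in $D_e\,\delta(J_{ee'}L)$ for $L\in{\mathcal B}$, each diagonal entry has modulus at most one half of the modulus of the preceding one.
\end{itemize}

\begin{defi}
For a finite word $w=e_1\cdots e_l$ we put $L_w=\Phi_{e_1e_2}\circ\dots\circ\Phi_{e_{l-1}e_l}(\Id)$ and $H_w=g_{e_1}L_w$. As $w$ converges to an infinite word $\xi=e_1e_2\cdots$, these matrices converge uniformly on ${\mathcal U}$ to holomorphic limits $L_\xi$ and $H_\xi$. The {\it limit flag} of $\xi$ consists of the spaces $\xi^{(i)}$ spanned by the first $i$ columns of $H_\xi$.
\end{defi}

Passing to the limit in the definition, we get
\begin{equation}
\label{equ:rec}
L_{e_1e_2e_3\cdots}=\Phi_{e_1e_2}(L_{e_2e_3\cdots}).
\end{equation}

\begin{lem}
\label{lem:cartan}
Let $p\in{\mathcal U}$ have all $q_i$ nonzero. Then $M_w\xi^{(i)}=(w\xi)^{(i)}$ for all $w$, $\xi$ and $i$. Moreover, for $w\neq1$,
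\[ M_w=H_w\,\Delta_w\,P\,H_{\bar w}^{-1}, \]
where $\Delta_w=\diag(\Delta_1,\dots,\Delta_n)$ satisfies $|\Delta_{i+1}|\leq2^{-|w|}|\Delta_i|$.
\end{lem}
\begin{proof}
Suppose that $\xi$ begins with $e'\neq\bar e$. By (\ref{equ:rec}), $M_eH_\xi=g_eD_eJ_{ee'}L_\xi$ is the product of $H_{e\xi}$ and an upper triangular matrix. So $M_e\xi^{(i)}=(e\xi)^{(i)}$. The case $e'=\bar e$ follows because $M_eM_{\bar e}$ is scalar. This proves the first assertion.

By induction on the length of $w=e_1\cdots e_l$, the Gauss decomposition of $D_{e_1}J_{e_1e_2}\cdots D_{e_l}$ is $L_w\Delta_wU_w$, where
\[ \Delta_e=D_e,\qquad\Delta_{e_1e_2\cdots e_l}=D_{e_1}\,\delta(J_{e_1e_2}L_{e_2\cdots e_l})\,\Delta_{e_2\cdots e_l}. \]
This gives the estimate. We have $M_w=H_w\Delta_wU_wPg_{\bar e_l}^{-1}$, and so
\[ M_w^{-1}=g_{\bar e_l}\,(PU_w^{-1}P)(P\Delta_w^{-1}P)(PL_w^{-1}P)\,Pg_{e_1}^{-1}. \]
This matrix is a scalar multiple of $M_{\bar w}$. Uniqueness of the Gauss decomposition gives $L_{\bar w}=PU_w^{-1}P$, that is, $U_wPg_{\bar e_l}^{-1}=PH_{\bar w}^{-1}$.
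\end{proof}

\begin{lem}
\label{lem:contract}
Let $p\in{\mathcal U}$ have all $q_i$ nonzero. Let $v_j$ be finite words such that $v_j\to\xi$ and $\bar v_j\to\eta$. Let $x_j\to x$ and $y_j\to y$ be unit vectors with $M_{v_j}x_j\in\C y_j$. Then, for every $1\leq d<n$, either $x\in\eta^{(n-d)}$ or $y\in\xi^{(d)}$.
\end{lem}
\begin{proof}
Suppose $x\notin\eta^{(n-d)}$. The vectors $PH_{\bar v_j}^{-1}x_j$ converge to $PH_\eta^{-1}x$, and one of the first $d$ coordinates of this limit is nonzero. After multiplication by $\Delta_{v_j}$, the last $n-d$ coordinates are $O(2^{-|v_j|})$ times that one. The resulting vector is proportional to $H_{v_j}^{-1}y_j$. Hence the last $n-d$ coordinates of $H_\xi^{-1}y$ vanish.
\end{proof}

\begin{lem}
\label{lem:triple}
The limit flags of three distinct infinite words are in general position for almost every $p\in{\mathcal U}$.
\end{lem}
\begin{proof}
Some element of $F_r$ moves the center of the corresponding tripod in the Cayley tree to the identity. By Lemma \ref{lem:cartan} we may therefore assume that the words begin with three distinct letters. At $q=0$ their limit flags are given by the columns of three distinct matrices $g_e$, so they are in general position for a general $g$. Thus the exceptional parameters form a proper analytic subset of ${\mathcal U}$.
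\end{proof}

\section{Transcendence of limit flags}
In this section $\xi=e_1e_2\cdots$ is an infinite word that is not eventually periodic, and $J_k=J_{e_ke_{k+1}}$. We use the following classical result.

\begin{teo}[\cite{Szego}]
\label{teo:szego}
If a power series has only finitely many distinct coefficients and they do not form an eventually periodic sequence, then the unit circle is its natural boundary. In particular it is transcendental over $\C(z)$.
\end{teo}

\subsection{Expansions}
Let ${\mathcal G}\subset\GL(n,\C)^{2r}$ be the Zariski open set on which all the $J_k$ have a Gauss decomposition, and let ${\mathcal R}$ be its ring of regular functions. We have $L_\xi=\Id$ at $q=0$, and each application of (\ref{equ:rec}) determines one more order of the Taylor expansion in $q$. Hence the entries of $L_\xi$ can be viewed as elements of ${\mathcal R}[[q]]$.

For $1\leq j<n$, the space $g_{e_1}^{-1}\xi^{(j)}$ is the graph of an $(n-j)\times j$ matrix $Z_j$. Let ${\mathfrak q}_j$ be the ideal of ${\mathcal R}[[q]]$ generated by the variables $q_{e_k,j}$, $k\geq1$.

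\begin{lem}
\label{lem:poly}
For every $c$, the entries of $Z_j$ are congruent modulo ${\mathfrak q}_j^c$ to polynomials in ${\mathcal R}[q]$.
\end{lem}
\begin{proof}
Write $J_1=\mat{J'}{J''}{J'''}{J''''}$ with $J'$ of size $j$, so that $J'$ is invertible over ${\mathcal R}$. Let $Z'$ be the matrix $Z_j$ of the word $e_2e_3\cdots$. By (\ref{equ:rec}), $Z_j$ is obtained from
\[ (J'''+J''''Z')(J'+J''Z')^{-1} \]
by multiplying each entry by a monomial divisible by $q_{e_1,j}$. So the entries of $Z_j$ lie in ${\mathfrak q}_j$, and the same holds for all shifts of $\xi$. Expanding the inverse as a geometric series, we see that the statement for $Z'$ and $c$ implies the statement for $Z_j$ and $c+1$. The lemma follows by induction on $c$, for all shifts at once.
\end{proof}

\begin{defi}
\label{def:adm}
An interval $B=\{s+1,\dots,s+\nu\}\subset\{1,\dots,n\}$ is {\it admissible} for $\xi$ in each of the following cases:
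\begin{enumerate}
\item[(a)] $\nu=2$ and all the letters of $\xi$ have the same sign;
\item[(b)] $\nu=2$, $n\geq4$ and $(n+1)/2\notin B$;
\item[(c)] $\nu=3$, $n=2m+1\geq5$ and $B=\{m,m+1,m+2\}$.
\end{enumerate}
The variables $q_{e_k,j}$ with $k\geq1$ and $s<j<s+\nu$ are called {\it inner}.
\end{defi}

There are one or two inner variables. In each of the three cases, no variable $q_{e_k,s}$ or $q_{e_k,s+\nu}$ is inner.

Block matrices will refer to the partition of $\{1,\dots,n\}$ into $B$ and the two intervals on its sides, which may be empty. We can write uniquely
\[ L_\xi=N\cdot\diag(L',L_B,L''), \]
where $N$ is block lower triangular with identity diagonal blocks, and $L_B$ is the $B\times B$ block of $L_\xi$. The entries of $N$ below its diagonal blocks are those of $Z_s$ and of the last $\nu$ columns of $Z_{s+\nu}$. The columns of $g_{e_1}N$ with indices in $B$ give a basis of $\xi^{(s+\nu)}/\xi^{(s)}$. In this basis the flag induced by $\xi$ is given by the columns of $L_B$. Its line is spanned by the first column of $L_B$, and the equation of its hyperplane is the last row of $L_B^{-1}$.

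\subsection{The degeneration}
\begin{pro}
\label{pro:trans}
Let $B$ be admissible for $\xi$. Let $E$ be the field generated over $\C$ by the entries of $g$, $q$ and $N$. Then the entries of the first column of $L_B$ are linearly independent over the algebraic closure of $E$. The same holds for the entries of the last row of $L_B^{-1}$.
\end{pro}
\begin{proof}
{\it Step 1: specialization.} Let $g^0\in{\mathcal G}$ be a point, to be chosen later. Let $z$ be an inner variable. Let ${\bf y}$ be the list formed by the entries of $g-g^0$, the variables $q_j$ that are not inner, and the difference of the inner variables if there are two of them. Taylor expansion at $g^0$ embeds ${\mathcal R}[[q]]$ in $\C[[z]][[{\bf y}]]$. The ideals ${\mathfrak q}_s$ and ${\mathfrak q}_{s+\nu}$ are sent into $({\bf y})$. By Lemma \ref{lem:poly}, the entries of $g$, $q$ and $N$ lie in the subring $\C[z][[{\bf y}]]$.

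The lexicographically least exponent of ${\bf y}$ defines a valuation on the fraction field of $\C[[z]][[{\bf y}]]$. The residue of a power series is its value at ${\bf y}=0$. The residue of a quotient of two series with the same valuation is the quotient of their leading coefficients. Hence the residue field of $E$ is $\C(z)$.

Extend the valuation to an algebraic closure. Residues of elements algebraic over $E$ are then algebraic over $\C(z)$. Given a nontrivial linear relation with coefficients algebraic over $E$, we divide it by a coefficient of least valuation and take residues. We obtain a nontrivial linear relation at ${\bf y}=0$, with coefficients algebraic over $\C(z)$.

It therefore suffices to find $g^0$ such that
\begin{equation}
\label{equ:goal}
L_B|_{{\bf y}=0}=\Sym^{\nu-1}\mat{1}{0}{f}{1}\quad\text{with $f\in\C[[z]]$ transcendental over $\C(z)$.}
\end{equation}
Here symmetric powers are written in the monomial basis. Indeed, the column and the row in question are then $(1,f)$ and $(-f,1)$ if $\nu=2$, and $(1,2f,f^2)$ and $(f^2,-f,1)$ if $\nu=3$.

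\smallskip
{\it Step 2: the recursion at ${\bf y}=0$.} The entries of $L_{e_ke_{k+1}\cdots}$ outside the diagonal blocks are divisible by $q_{e_k,s}$ or by $q_{e_k,s+\nu}$. So at ${\bf y}=0$ this matrix is block diagonal. Let $\Lambda_k$ be its $B\times B$ block there.

At $g^0$, write $J_k=N^-\Delta N^+$, where $\Delta$ is block diagonal and $N^-$, $N^+$ are block lower and upper triangular with identity diagonal blocks. Let $J_k^B$ be the $B\times B$ block of $\Delta$. If $L$ is block diagonal, then $\ell(J_kL)=N^-\ell(\Delta L)$. Hence (\ref{equ:rec}) gives
\begin{equation}
\label{equ:recB}
\Lambda_k=D\,\ell(J_k^B\Lambda_{k+1})\,D^{-1},\qquad D=\Sym^{\nu-1}\mat{1}{0}{0}{z}.
\end{equation}
These equations, with the condition $\Lambda_k\equiv\Id$ modulo $z$, determine the $\Lambda_k$ order by order.

\smallskip
{\it Step 3: a point where $J_k^B$ does not depend on the word.} We construct a tuple $h=(h_e)\in{\mathcal G}$ with rational entries at which, for all $k$,
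\begin{equation}
\label{equ:const}
J_k^B\ \text{ is a scalar multiple of }\ \Sym^{\nu-1}\mat{1}{0}{0}{\kappa},\qquad\kappa=(-1)^\nu .
\end{equation}
In case (a), take $h_e=\Id$ for the letters with the sign that occurs in $\xi$, and $h_e=P$ for the others. Then $J_k=\Id$.

In cases (b) and (c), let $m=\lfloor n/2\rfloor\geq2$. The mirror interval $B^*=n+1-B$ is either disjoint from $B$ or equal to it. We define a representation $\pi$ of $\GL(2,\C)$ on $\C^n$, acting trivially on ${\bf v}_{m+1}$ if $n$ is odd. Let ${\bf u}_1,{\bf u}_2$ be the standard basis of $\C^2$.
\begin{itemize}
\item If $B^*\neq B$, then $\pi$ is the standard representation on each pair $({\bf v}_j,{\bf v}_{n+1-j})$ with $1\leq j\leq m$.
\item If $B^*=B$, then $\pi$ is the standard representation on each pair $({\bf v}_j,{\bf v}_{n+1-j})$ with $1<j<m$. It is the tensor square on the span of ${\bf v}_1,{\bf v}_m,{\bf v}_{n+1-m},{\bf v}_n$, which we identify with ${\bf u}_1\otimes{\bf u}_1$, ${\bf u}_1\otimes{\bf u}_2$, ${\bf u}_2\otimes{\bf u}_1$, ${\bf u}_2\otimes{\bf u}_2$.
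\end{itemize}
In both situations $\pi\mat{0}{1}{1}{0}=P$. The vectors ${\bf v}_j$ are weight vectors for $\mathrm{SL}(2,\C)$, their weights do not increase with $j$, and the weight is constant for $j\in B$. So $\pi$ sends lower (upper) unipotent matrices to lower (upper) unipotent matrices whose $B\times B$ block is the identity.

Choose pairwise distinct integers $c_e$ and put $h_e=\pi\mat{1}{0}{c_e}{1}$. With $c=c_{e_{k+1}}-c_{\bar e_k}\neq0$, we get
\[ J_k=\pi\mat{c}{1}{1}{0}=\pi\mat{1}{0}{1/c}{1}\ \pi\mat{c}{0}{0}{-1/c}\ \pi\mat{1}{1/c}{0}{1}. \]
Thus $h\in{\mathcal G}$, and $J_k^B$ is the $B\times B$ block of the middle factor. It equals $c\,\Id$ or $-c^{-1}\Id$ if $B^*\neq B$. It equals $-\Id$ or $\diag(-1,1,-1)$ if $B^*=B$, according as $\nu=2$ or $\nu=3$. This proves (\ref{equ:const}).

\smallskip
{\it Step 4: reading the word.} Since $\xi$ is not eventually periodic, there is a letter $e$ such that the sequence defined by $\epsilon_k=1$ if $e_k=e$, and $\epsilon_k=0$ otherwise, is not eventually periodic. Let $t$ be a transcendental number. Let $u$ be the block diagonal matrix that equals $\Sym^{\nu-1}\mat{1}{0}{t}{1}$ on $B$ and the identity elsewhere. We define $g^0$ by replacing $h_e$ with $h_eu$ in the tuple $h$. The leading principal minors of $J_k$ at $g^0$ are rational polynomials in $t$ that do not vanish at $0$. Hence $g^0\in{\mathcal G}$.

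In passing from $h$ to $g^0$, the matrix $J_k$ is multiplied on the right by $u$ if $e_{k+1}=e$. It is multiplied on the left by $Pu^{-1}P$ if $\bar e_k=e$, which never happens in case (a). In cases (b) and (c) the matrix $Pu^{-1}P$ is block diagonal. Its $B\times B$ block is the identity if $B^*\neq B$, and $\Sym^{\nu-1}\mat{1}{-t}{0}{1}$ if $B^*=B$. Therefore, up to a scalar,
\[ J_k^B=\Sym^{\nu-1}\left[\mat{1}{-t\omega_k}{0}{1}\mat{1}{0}{0}{\kappa}\mat{1}{0}{t\epsilon_{k+1}}{1}\right] \]
for some $\omega_k\in\{0,1\}$. Moreover $\omega_k\epsilon_{k+1}=0$, because $\xi$ is reduced.

Symmetric powers respect Gauss decompositions. So the solution of (\ref{equ:recB}) is $\Lambda_k=\Sym^{\nu-1}\mat{1}{0}{f_k}{1}$, where the $f_k\in z\,\C[[z]]$ are defined by
\[ f_k=\frac{\kappa z\,(t\epsilon_{k+1}+f_{k+1})}{1-\kappa t\omega_kf_{k+1}}. \]
It follows that $f_k\in tz\,\Z[t][[z]]$ and that
\begin{equation}
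\label{equ:first}
f_1/t\equiv\sum_{k\geq1}\epsilon_{k+1}(\kappa z)^k\pmod t .
\end{equation}
Suppose that $R(z,f_1/t)=0$ for a nonzero complex polynomial $R$. This is a linear system over $\Q(t)$ for the coefficients of $R$. So we may assume that they lie in $\Q[t]$ and are not all divisible by $t$. As $t$ is transcendental, we can reduce the relation modulo $t$. Then the series in (\ref{equ:first}) is algebraic, contradicting Theorem \ref{teo:szego}. Hence (\ref{equ:goal}) holds with $f=f_1$.
\end{proof}

\subsection{Limit flags and cones}
\begin{pro}
\label{pro:transverse}
Let $K\subset\C$ be a countable field. For almost every $p\in{\mathcal U}$ the following holds. Let $Y$ be a cone defined over $\overline{K(p)}$. Assume that $n\geq4$ is even, or that $n\geq5$ is odd and $Y$ is simple, or that all the letters of $\xi$ have the same sign. Then $Y\cap\xi^{(d)}=\{0\}$ for $d\leq n-\dim Y$.
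\end{pro}
\begin{proof}
The entries of $g$, $q$ and $L_\xi$ generate a countable $K$-algebra of holomorphic functions on ${\mathcal U}$. For almost every $p$, evaluation at $p$ is injective on this algebra, and so it preserves algebraic relations in both directions. Fix such a $p$. For an admissible $B$, let $E_B\subset\C$ be the algebraic closure of the field generated by $K$, $p$ and the entries of $N(p)$. The cone $Y$ and the spaces $\xi^{(s)}$, $\xi^{(s+\nu)}$ are defined over $E_B$. Proposition \ref{pro:trans} gives:
\begin{itemize}
\item[($*$)] a nonzero proper subspace of $\xi^{(s+\nu)}/\xi^{(s)}$ defined over $E_B$ neither contains $\xi^{(s+1)}/\xi^{(s)}$ nor is contained in $\xi^{(s+\nu-1)}/\xi^{(s)}$.
\end{itemize}

We may assume that $Y$ is irreducible. Put $d_i=\dim(Y\cap\xi^{(i)})$. Then $d_0=0$, $d_n=\dim Y$ and $d_i-d_{i-1}\in\{0,1\}$. We call $i$ a {\it descent} if $d_{i-1}<d_i=d_{i+1}$. If there is no descent, then $d_i=0$ for $i\leq n-\dim Y$ and we are done.

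We first observe that there are no admissible $B$ and $s<i<s+\nu$ such that
\begin{equation}
\label{equ:descent}
d_{i-1}<d_i=d_{s+\nu}.
\end{equation}
Otherwise, let $Y_0$ be an irreducible component of $Y\cap\xi^{(i)}$ of dimension $d_i$. It is also a component of $Y\cap\xi^{(s+\nu)}$, so it is defined over $E_B$. It is not contained in $\xi^{(i-1)}$. The image of its linear span in $\xi^{(s+\nu)}/\xi^{(s)}$ then contradicts ($*$).

In particular, $i$ is not a descent when $\{i,i+1\}$ is admissible. This settles the case where $n$ is even and the case where the letters have the same sign.

Now let $n=2m+1\geq5$ and let $Y$ be simple. A descent can occur only at $m$ or at $m+1$. Take $B=\{m,m+1,m+2\}$. By (\ref{equ:descent}), $m+1$ is not a descent, and if $m$ is a descent then $d_{m+2}>d_{m+1}$. In that case $d_i-d_{i-1}=1$ for all $i\geq m+2$, since there is no later descent. So $\dim Y=d_m+m>n/2$, and $Y$ is a linear subspace. The image of $Y\cap\xi^{(m+2)}$ in $\xi^{(m+2)}/\xi^{(m-1)}$ has dimension $d_{m+2}-d_{m-1}=2$. It contains $\xi^{(m)}/\xi^{(m-1)}$ because $d_m>d_{m-1}$. This contradicts ($*$).
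\end{proof}

\section{Proof of the Main Theorem}
It remains to treat eventually periodic words, and then to combine the results. We need Borel's theorem on word maps.

\begin{teo}[\cite{Borel}]
\label{teo:word}
Let ${\bf G}$ be a connected semisimple complex algebraic group and let $a\in F_r\setminus\{1\}$. The map ${\bf G}^r\to{\bf G}$ obtained by substitution in $a$ is dominant.
\end{teo}

\begin{lem}
\label{lem:periodic}
Let $a\neq1$ be a cyclically reduced word. Let $\xi$ be an infinite word different from $a^\infty=aaa\cdots$ and from $\bar a^\infty$. For almost every $p\in{\mathcal U}$ the following holds. If $Y$ is a cone, $k_j\to+\infty$, and the unit vectors $y_j\in M_a^{-k_j}Y$ converge to $y$, then $y\notin\xi^{(d)}$ for $d\leq n-\dim Y$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:triple} we may assume that the limit flags of $a^\infty$, $\bar a^\infty$ and $\xi$ are in general position. We work in the corresponding basis. The matrix $M_a$ preserves the first two flags, so it is diagonal, with entries $\lambda_1,\dots,\lambda_n$.

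The rational map $p\mapsto(M_{\gamma_1},\dots,M_{\gamma_r})$ is dominant. By Theorem \ref{teo:word}, so is the map that sends $p$ to the class of $M_a$ in $\mathrm{PGL}(n,\C)$. The preimage of a null set by this map is null. Thus we may also assume that $|\lambda^\alpha|\neq|\lambda^\beta|$ for any two distinct multi-indices $\alpha$, $\beta$ of the same degree.

Order the monomials of each degree by the size of $|\lambda^\alpha|$. Let $R=\sum c_\alpha z^\alpha$ be a nonzero homogeneous polynomial vanishing on $Y$, and let $z^\beta$ be its largest monomial. Dividing the equality $\sum c_\alpha\lambda^{k_j\alpha}y_j^\alpha=0$ by $\lambda^{k_j\beta}$ and letting $j\to\infty$, we get $y^\beta=0$. These largest monomials span a monomial ideal with the same Hilbert function as the ideal of $Y$. So $y$ lies in a coordinate subspace of dimension at most $\dim Y$. Such a subspace meets $\xi^{(d)}$ trivially.
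\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:ML}]
We may assume that $X$ and $Y$ are nonzero, so that $1\leq d:=\dim X<n$ and $\dim Y\leq n-d$. If $n=2$, they are finite unions of lines. The representation $\rho$ is faithful, since $\GL(2,\C)$ contains a free group of rank $r$. The stabilizer of a line is therefore a solvable subgroup of $F_r$, hence cyclic, and $S$ is a finite union of cosets of cyclic groups. From now on $n\geq3$.

Suppose that the conclusion fails. There are countably many double cosets, so there is a sequence $(w_j)$ in $S$ that has only finitely many terms in each of them. When we deal with the last assertion of the theorem, the $w_j$ are positive words. We pass to subsequences freely.

\smallskip
{\it Removing the periodic ends.} We may assume that $(w_j)$ converges to an infinite word. If this word is not eventually periodic, we call it $\xi$ and put $u=a=1$, $k_j=0$ and $w_j'=w_j$. Otherwise it has the form $ua^\infty$, and we write $w_j=ua^{k_j}w_j'$ without cancellation and with $k_j$ maximal. Then $k_j\to\infty$. Also $|w_j'|\to\infty$, since each set $u\langle a\rangle w'$ is a double coset. So we may assume that $w_j'$ converges to an infinite word $\xi$. It differs from $a^\infty$ by the maximality of $k_j$, and from $\bar a^\infty$ because there is no cancellation.

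We apply the same procedure to the inverses of the $w_j'$ and obtain
\[ w_j=u\,a^{k_j}\,v_j\,b^{-l_j}\,u'^{-1}. \]
Here $|v_j|\to\infty$, since each set $u\langle a\rangle v\langle b\rangle u'^{-1}$ is a double coset. As $v_j$ is a prefix of $w_j'$, we have $v_j\to\xi$. Moreover $\bar v_j\to\eta$, and either $u'=b=1$ and $\eta$ is not eventually periodic, or $l_j\to\infty$ and $\eta\neq b^\infty,\bar b^\infty$. If the $w_j$ are positive, then the letters of $\xi$ are positive and those of $\eta$ are negative.

\smallskip
{\it Changing the representation.} Let $\Q(\rho)$ be the field generated by the entries of the $\rho(\gamma_i)$. The cones $X$ and $Y$ are defined over a finitely generated extension of $\Q(\rho)$. Let $K$ be the field generated over $\Q$ by a transcendence basis of this extension. Then the entries of the $\rho(\gamma_i)$ are algebraically independent over $K$, and $X$, $Y$ are defined over $\overline{K(\rho)}$.

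Choose $p\in{\mathcal U}$ whose coordinates are algebraically independent over $K$ and such that the following hold:
\begin{itemize}
\item the conclusion of Proposition \ref{pro:transverse} for $\xi$ if $a=1$, and that of Lemma \ref{lem:periodic} for $(a,\xi)$ if $a\neq1$;
\item the same for $b$ and $\eta$.
\end{itemize}
The matrices $g_{\gamma_i}$ can be recovered from the $M_{\gamma_i}$ and the remaining coordinates of $p$. So the entries of the $M_{\gamma_i}$ are algebraically independent over $K$, and there is a $K$-embedding $\overline{K(\rho)}\to\overline{K(p)}$ that sends $\rho(\gamma_i)$ to $M_{\gamma_i}$. It preserves dimensions, simplicity and the existence of nonzero intersection points. Replacing $X$ and $Y$ with their images, we may assume that they are defined over $\overline{K(p)}$ and that
\[ M_{w_j}X\cap Y\neq\{0\}\quad\text{for all }j. \]

\smallskip
{\it Conclusion.} There are unit vectors
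\[ x_j\in M_b^{-l_j}M_{u'}^{-1}X,\qquad y_j\in M_a^{-k_j}M_u^{-1}Y \]
such that $M_{v_j}x_j\in\C y_j$. We may assume that they converge to $x$ and $y$. Since $d\leq n-\dim Y$, we have $y\notin\xi^{(d)}$, by Proposition \ref{pro:transverse} if $a=1$ and by Lemma \ref{lem:periodic} if $a\neq1$. Since $n-d=n-\dim X$, the same results give $x\notin\eta^{(n-d)}$. This contradicts Lemma \ref{lem:contract}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $w\mapsto\phi_w$ be the homomorphism from $F_r$ onto $G$ that sends $\gamma_i$ to $\phi_i$, and put $\rho(w)=j^1\phi_w$. Let $V$ and $W$ be germs, simple in case (2), with tangent cones $X$ and $Y$. By Lemma \ref{lem:cones} we may assume that $\dim X+\dim Y\leq n$. The same lemma shows that $(\phi_w(V),W)$ is bounded for $w$ outside the set $S$ of Theorem \ref{teo:ML}.

In cases (1) and (2), the set $S$ is contained in finitely many double cosets. In case (3) this is true of the positive words of $S$. The multiplicity takes finitely many values on each double coset by Lemma \ref{lem:coset}.
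\end{proof}

\begin{rem}
\label{rem:infinite}
For $r\geq2$, the groups in the Main Theorem are typically outside the class $\mathrm{F}_{\dim}$ of (\ref{equ:inc}). The eigenvalues of $j^1\phi_1$ are multiplicatively independent. So $\phi_1$ is linear in suitable formal coordinates, and the Zariski closure $\overline G$ contains the homotheties. In these coordinates write $\phi_2=j^1\phi_2\circ\exp({\mathcal X})$, where ${\mathcal X}$ is a formal vector field of order at least $2$. Conjugating by homotheties whose ratio tends to $0$ gives $j^1\phi_2\in\overline G$. Hence ${\mathcal X}$ belongs to the Lie algebra of $\overline G$, and by invariance under homotheties so do all its homogeneous components. Thus $G$ is infinite dimensional unless ${\mathcal X}$ is a polynomial.
\end{rem}

\begin{rem}
It would not suffice to assume that the linear parts generate a free group of rank $r$. Let $F_2$ act on $\C^2\times\C^2$ by a faithful linear representation on the first factor, and through a non-nilpotent group of germs tangent to the identity on the second. The action on the second factor is not finitely determined, so it does not satisfy (UI) \cite[Lemmas 7.1 and 3.1]{Rib}. Taking $V$ and $W$ inside $\{0\}\times\C^2$, we see that the product action does not satisfy (UI) either.
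\end{rem}

\end{document}
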